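\documentclass[a4paper,12pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\lek}{$(\le k)$-tree}
\newcommand{\leks}{$(\le k)$-trees}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Cayley trees and increasing $(\le k)$-trees:\\ twisting for every $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An increasing \lek\ is grown from one vertex by joining each new vertex to a clique of size at most $k$. Courtiel, Dien and Dorbec showed that for $k=2$ these graphs are in bijection with Cayley trees, triangles being exchanged with twists (improper edges), so that there are $n^{n-2}$ of them with $n$ vertices.

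We extend both statements to every $k$. First, increasing \leks\ are in bijection with Cayley trees whose twists are gathered into decorated bundles, and the bijection keeps track of the cliques of every size. Second, we determine their number up to a factor $1+o(1)$ in the whole range $2\le k\le n$. For fixed $k$ it is asymptotic to $\gamma_k\,\rho_k^{-n}\,n^{-k-1+1/k}\,n!$, an exponent which rules out a Cayley-like product formula as soon as $k\ge3$.
\end{abstract}

\noindent\textbf{keywords:} chordal graphs, treewidth, perfect elimination ordering, Cayley trees, bijection, asymptotic enumeration.

\section{Introduction}

\subsection{Motivation}

A connected graph is chordal with treewidth at most $k$ exactly when it can be built one vertex at a time, each new vertex being joined to a nonempty clique of size at most $k$. Labelling the vertices by their time of arrival gives an \emph{increasing \lek}. The labelling is then a reversed perfect elimination ordering.

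Two neighbouring families are well understood. If the labelling is arbitrary, Castellv\'i, Drmota, Noy and Requil\'e~\cite{CDNR} proved an estimate of the form $c\,n^{-5/2}\gamma^n n!$ for each fixed treewidth, while almost all chordal graphs of unrestricted treewidth are split~\cite{BRW}. If the labelling is increasing but only cliques of size exactly $k$ are used, one gets the increasing $k$-trees studied in~\cite{DHBS}. They are counted by a product, because the number of available cliques does not depend on earlier choices. This property fails for increasing \leks.

Courtiel, Dien and Dorbec~\cite{CDD} solved the case $k=2$. Their main theorem is a bijection between increasing $(\le2)$-trees with $n$ vertices and $m$ edges and Cayley trees with $n$ vertices and $m-n+1$ twists. The latter statistic goes back to Shor~\cite{Shor} and to Dumont and Ramamonjisoa~\cite{DR}. Ma and Ji~\cite{MJ} have recently shown that it is asymptotically normal on rooted labelled trees. The case $k\ge3$ is left open in~\cite{CDD}, and we know of no later work on it. Here we treat every $k$, including values which grow with $n$.

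\subsection{Definitions and results}

Graphs are simple, with vertex set $\{1,\dots,n\}$. The \emph{base} $B(v)$ of a vertex $v$ is the set of its smaller neighbours, and its \emph{type} is $d(v)=|B(v)|$.

\begin{definition}[Increasing \leks]
A graph is an \emph{increasing \lek} if the base of every vertex $v\ge2$ is a nonempty clique of size at most $k$. We denote by $a_{n,k}$ the number of these graphs with $n$ vertices.
\end{definition}

For $v\ge2$ we write $p(v)=\max B(v)$.

\begin{definition}[Free edges, primitive graphs]
\emph{Free} edges are defined by induction on their larger endpoint $v$. The edge from $p(v)$ to $v$ is free. If $B(v)$ is a free edge, then $v$ is an \emph{opener}, and the edge from $\min B(v)$ to $v$ is free as well. No other edge is free.

A clique is \emph{bound} if it is neither a single vertex nor a free edge, and a vertex $v\ge2$ is a \emph{follower} if its base is bound. An increasing \lek\ with at least $3$ vertices is \emph{primitive} if vertex $3$ is an opener and all later vertices are followers.
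\end{definition}

The three edges of a triangle are free, so the triangle is the only primitive graph for $k=2$. For $k=3$ there are $1$, $1$ and $6$ primitive graphs with $3$, $4$ and $5$ vertices.

A \emph{Cayley tree} is a tree on $\{1,\dots,n\}$, rooted at $1$. An edge from a vertex $x$ down to a subtree $S$ is a \emph{twist} if $\min(S)<x$. We always list the twists going down from $x$ by increasing value of $\min(S)$.

\begin{definition}[Decorated Cayley trees]
A \emph{$k$-decorated Cayley tree} is a Cayley tree in which the list of twists of each vertex is cut into nonempty intervals, called \emph{bundles}. A bundle of $i$ twists carries a primitive increasing \lek\ with $i+2$ vertices, called its \emph{decoration}.
\end{definition}

Let $f_j(G)$ be the number of cliques of size $j$ in $G$, and let $\operatorname{cyc}(G)=f_2(G)-f_1(G)+1$.

\begin{theorem}\label{thm:bij}
For every $k\ge2$, increasing \leks\ with $n$ vertices are in bijection with $k$-decorated Cayley trees with $n$ vertices. If the image of $G$ has decorations $P_1,\dots,P_\ell$, then its number of twists is the number of vertices of $G$ of type at least $2$, and
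\[
\operatorname{cyc}(G)=\sum_i\operatorname{cyc}(P_i),\qquad f_j(G)=\sum_i f_j(P_i)\quad(j\ge3).
\]
\end{theorem}

For $k=2$ every bundle is a single twist decorated by a triangle, and we recover the main theorem of~\cite{CDD}.

Our second result replaces the formula $a_{n,2}=n^{n-2}$. Put $M=2^k-1$ and
\[
(N_r,e_r)=\begin{cases}(2^r-1,\ 1)&\text{if }1\le r\le k,\\ \big((r-k+1)M,\ 1+(r-k)k\big)&\text{if }r\ge k.\end{cases}
\]

\begin{theorem}\label{thm:asy}
There are positive constants $\gamma_k,\rho_k$ such that the following holds as $n\to\infty$.
\begin{enumerate}
\item[(a)] Uniformly for $2\le k=o(\sqrt n)$,
\[a_{n,k}\sim\gamma_k\,\rho_k^{-n}\,\Gamma\!\left(n-k+\tfrac1k\right).\]
\item[(b)] Uniformly for $\log^2n\le k\le n$,
\[a_{n,k}\sim\sum_{r=1}^nT_r,\qquad\text{where }T_r=\frac{e_1\cdots e_{r-1}\,N_r^{\,n-1}}{\prod_{i<r}(N_r-N_i)}.\]
\end{enumerate}
Moreover, as $k\to\infty$,
\[\rho_k=\frac{\log(2^k/k)}{2^k}\Big(1+O\big(k(3/4)^k\big)\Big),\qquad\gamma_k\sim\frac{2^k\rho_k^k}{k^2}.\]
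\end{theorem}

The two ranges overlap, so every $k\ge2$ is covered. The range in (a) is best possible (Remark~\ref{rem:sharp}). The two ends of the scale read as follows.

\begin{corollary}\label{cor:ends}
\begin{enumerate}
\item[(i)] For fixed $k\ge2$, we have $a_{n,k}\sim\gamma_k\rho_k^{-n}n^{-k-1+1/k}n!$. If $k\ge3$, then $a_{n,k}$ is not given, even for large $n$, by a finite product or quotient of constants, exponentials $C^n$, factorials $(\alpha n+\beta)!$ and powers $(\alpha n+\beta)^{\alpha'n+\beta'}$ with integers $\alpha\ge1,\beta,\alpha',\beta'$.
\item[(ii)] The number of connected graphs with perfect elimination ordering $n,n-1,\dots,1$ is
\[a_{n,n}\sim 2^{n^2/4}\;\frac{\sum_{j\in\mathbb Z}2^{-(j+n/2)^2}}{\prod_{j\ge1}(1-2^{-j})}.\]
\end{enumerate}
\end{corollary}

Section~\ref{s:bij} proves Theorem~\ref{thm:bij} by extending Shor's insertion. Section~\ref{s:gf} proves (a) for $k\le n^{1/10}$ with generating functions. Section~\ref{s:large} proves (b) by a direct comparison, and then completes the proofs of Theorem~\ref{thm:asy} and Corollary~\ref{cor:ends}.

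\section{Bijection by recursive decomposition}\label{s:bij}

We show that both families grow by three rules, and then match the rules. For $k=2$ only the first two occur, and the argument reduces to the first proof in~\cite{CDD}.

\subsection{Growing an increasing \lek}

The cliques with largest vertex $y$ are the sets $\{y\}\cup X$ with $X\subseteq B(y)$. If $y$ has type at most $1$, none of them is bound. Hence the largest vertex of a bound clique is an opener or a follower. In particular, iterating $p$ from a follower runs through followers until it reaches an opener.

Given an opener $o$, call \emph{members} the vertex $o$ and the followers which lead to $o$ in this way. The \emph{piece} $P_o$ is the subgraph induced by $B(o)$ and the members, relabelled $1,2,3,\dots$ in increasing order.

\begin{lemma}\label{lem:pieces}
Every piece is primitive. The bound cliques of $G$ correspond one-to-one to the pairs formed by a piece and a bound clique of this piece.
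\end{lemma}

\begin{proof}
Since $B(v)\subseteq\{p(v)\}\cup B(p(v))$, induction shows that the base of every member lies in $P_o$. So members have the same base in $P_o$ as in $G$. The edge $B(o)$ is free in both graphs. A second induction then shows that an edge of $P_o$ is free in $P_o$ if and only if it is free in $G$. Thus $P_o$ is primitive.

The largest vertex of a bound clique of $G$ is a member of exactly one piece, and the clique is a bound clique of that piece. Conversely, a bound clique of $P_o$ is bound in $G$. It is not contained in $B(o)$, so its largest vertex is a member of $P_o$.
\end{proof}

There are therefore three ways of adding vertex $n+1$ to $G$.
\begin{itemize}
\item \textbf{Rule 1.} Join it to a vertex. The pieces do not change.
\item \textbf{Rule 2.} Join it to a free edge. A new piece appears, which is a triangle.
\item \textbf{Rule 3.} Join it to a bound clique, of size at most $k$, of some piece. This piece gains a last vertex, joined to that clique.
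\end{itemize}

\subsection{Growing a decorated Cayley tree}

A \emph{gap} of a vertex $x\ne1$ is either the beginning of its list of twists or the end of one of its bundles. Suppose that a gap of $x$ comes after the twists leading to the subtrees $S_1,\dots,S_a$, where $a\ge0$.

To \emph{split} at this gap, put $n+1$ in the place of $x$ and make $x$ a child of $n+1$. The subtrees $S_1,\dots,S_a$ hang from $n+1$ and the other subtrees stay with $x$. This operation is due to Shor~\cite{Shor}. Every old edge keeps its status and the minimum of its subtree, so the bundles are carried along. The new edge is a twist. It comes last in the list of $n+1$, because $x$ and all its remaining descendants exceed $\min(S_1),\dots,\min(S_a)$.

\begin{itemize}
\item \textbf{Rule I.} Attach $n+1$ as a leaf to a vertex.
\item \textbf{Rule II.} Split at a gap. The new twist forms a bundle on its own, decorated by a triangle.
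\item \textbf{Rule III.} Choose a bundle and a bound clique, of size at most $k$, of its decoration. Split at the end of the bundle and append the new twist to the bundle. Add to the decoration a last vertex, joined to the chosen clique.
\end{itemize}

\begin{lemma}\label{lem:shor}
Each $k$-decorated Cayley tree with $n+1$ vertices arises exactly once by applying one of these rules to a $k$-decorated Cayley tree with $n$ vertices.
\end{lemma}

\begin{proof}
If $n+1$ is a leaf, only Rule I can have been used, and we delete the leaf.

Otherwise all edges going down from $n+1$ are twists. Let $x$ be the child at the end of the last one, and let $S_1,\dots,S_a$ be the other subtrees. The only way to undo a split is to contract this last edge and keep the label $x$. The minima of $S_1,\dots,S_a$ are smaller than $x$ and than all descendants of $x$. After contraction, these subtrees therefore hang from the first $a$ twists of $x$, and splitting after them restores the tree.

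If the contracted twist was alone in its bundle, its decoration was a triangle and Rule II was used. If not, Rule III was used, and the last vertex of the decoration is a follower. Deleting it leaves a primitive graph, and its base is the chosen clique.
\end{proof}

\subsection{The bijection}

\begin{proof}[Proof of Theorem~\ref{thm:bij}]
By induction on $n$, we construct a bijection $G\mapsto\Phi(G)$ together with a matching between the pieces of $G$ and the bundles of $\Phi(G)$, such that each bundle is decorated by its piece. The case $n=1$ is trivial.

Given the matching, the choices for growing $G$ and $\Phi(G)$ correspond as follows.
\begin{itemize}
\item Vertex $x$ in Rule 1 corresponds to vertex $x$ in Rule I.
\item The free edge from $p(v)$ to $v$ corresponds to the initial gap of vertex $v$. The second free edge of an opener $o$ corresponds to the gap at the end of the bundle matched with $P_o$. This pairs Rule 2 with Rule II, and we match the new piece with the new bundle.
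\item Rules 3 and III offer the same choices, by Lemma~\ref{lem:pieces}.
\end{itemize}
Corresponding choices have the same effect on pieces and on decorations. By Lemma~\ref{lem:shor}, this extends $\Phi$ to a bijection in size $n+1$.

A vertex of type at least $2$ is a member of exactly one piece, and a piece with $i+2$ vertices has $i$ members. This gives the number of twists. The formula for $\operatorname{cyc}(G)=\sum_{v\ge2}(d(v)-1)$ follows in the same way. The formula for $f_j$ follows from Lemma~\ref{lem:pieces}, since cliques of size at least $3$ are bound.
\end{proof}

\begin{remark}
Let $\pi_i$ count the primitive graphs with $i+2$ vertices, and define $\omega_t$ by $\sum_{t\ge0}\omega_tx^t=(1-\sum_{i\ge1}\pi_ix^i)^{-1}$. Theorem~\ref{thm:bij} gives
\[a_{n,k}=\sum_{\text{Cayley trees}}\ \prod_{v=1}^n\omega_{t(v)},\]
where $t(v)$ is the number of twists going down from $v$. No other weights with $\omega_0=1$ satisfy this identity for all $n$. Indeed, $t(v)\le n-2$, and for $n\ge3$ exactly one tree attains this bound.
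\end{remark}

\section{Small treewidth: proof by generating functions}\label{s:gf}

In this section $k\ge2$ is arbitrary. The constants implied by $O$ and $\asymp$ are absolute, and $c$ denotes a small positive absolute constant which may change from line to line.

\subsection{A differential system}

The next lemma is an instance of the classical translation of growth histories into differential systems (see~\cite{FDP}, and~\cite{DR} for Cayley trees). It plays the part of the method of characteristics in~\cite{CDD}.

\begin{lemma}
Let $y_0,\dots,y_k$ be the power series defined by
\begin{equation}\label{eq:ode}
y_d'=y_d\sum_{j=1}^k\binom d{j-1}y_j,\qquad y_d(0)=1.
\end{equation}
Then $y_0(z)=\sum_{n\ge1}a_{n,k}\,z^{n-1}/(n-1)!$.
\end{lemma}

\begin{proof}
Put $y^G=\prod_vy_{d(v)}$. Since $f_j(G)=\sum_v\binom{d(v)}{j-1}$, we have $(y^G)'=y^G\sum_{j=1}^kf_j(G)y_j$. This is the sum of $y^{G'}$ over the one-vertex extensions $G'$ of $G$. Hence $y_0^{(n-1)}$ is the sum of $y^G$ over the increasing \leks\ with $n$ vertices. Now set $z=0$.
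\end{proof}

For $k=3$ the sequence begins $1,1,3,17,152,1943,33274$. Define
\[
u_j=\int_0^zy_j,\qquad Y_d=\exp\sum_{j=1}^{k-1}\binom d{j-1}u_j,\qquad w=e^{-ku_k}.
\]
Integrating~\eqref{eq:ode} gives
\begin{equation}\label{eq:yw}
y_d=Y_d\quad(d\le k-2),\qquad y_{k-1}=Y_{k-1}w^{-1/k},\qquad y_k=Y_k/w,\qquad w'=-kY_k.
\end{equation}
The series $y_d$, $u_j$ and $Y_d$ have nonnegative coefficients, and $y_0\le\dots\le y_k$ coefficientwise. Let $\rho=\rho_k>0$ be the radius of convergence of $y_k$, and put
\[b=\sum_{j=1}^{k-1}\binom k{j-1}=M-k,\qquad\lambda=\log(M/k).\]

\begin{lemma}\label{lem:real}
The radius $\rho$ is finite, $w$ decreases from $1$ to $0$ on $[0,\rho]$, and the values $Y_d^*=Y_d(\rho)$ are finite. Moreover $b\rho=\lambda\big(1+O(k(3/4)^k)\big)$ and
\[
kY_k^*\asymp2^k,\qquad\max_{d<k}Y_d^*=O(2^{k/2}),\qquad\sum_{j=1}^{k-1}\binom k{j-1}Y_j^*=O(2^k).
\]
\end{lemma}

\begin{proof}
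On $[0,\rho)$ we have $w>0$ and $w'\le-k$, so $\rho$ is finite. Taking $w$ as the variable,
\[\frac{dY_k}{dw}=-\frac Sk,\qquad\text{where }S=\sum_{j=1}^{k-1}\binom k{j-1}y_j.\]
Since $S\le bY_kw^{-1/k}$ and $w^{-1/k}$ is integrable on $(0,1]$, the function $\log Y_k$ is bounded. So are $u_1,\dots,u_{k-1}$. If $w$ did not tend to $0$, all $y_d$ would be bounded, and the solution of~\eqref{eq:ode} would be analytic at $\rho$. This contradicts Pringsheim's theorem.

For the estimates we may assume that $k$ is large. In the index $j$, the values $u_j$ increase while the ratios $\binom d{j-1}/\binom k{j-1}$ do not. Chebyshev's sum inequality, with weights $\binom k{j-1}$, gives
\[\log Y_d\le\frac{2^d}b\log Y_k.\]
As long as $Y_k\le2^k$, it follows that $Y_d=O(2^{k/2})$ for $d<k$, and that $Y_d-1=O(k2^{d-k})$ for $d\le k-\log_2k$. At most $\log_2k$ indices $j<k$ exceed $k-\log_2k$, and they satisfy $\binom k{j-1}\le k^{1+\log_2k}$. Since $\sqrt2<3/2$ and $\sum_j\binom k{j-1}2^j\le2\cdot3^k$, we obtain, with $\eta=k(3/4)^k$,
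\[\sum_{j=1}^{k-1}\binom k{j-1}Y_j=b(1+O(\eta)),\qquad b\le S\le b\big(1+O(\eta)w^{-1/k}\big).\]
Now $\int_w^1t^{-1/k}dt\le2(1-w)$, so integration yields $kY_k=k+b(1-w)(1+O(\eta))$. In particular $Y_k$ never reaches $2^k$, and these estimates hold up to $\rho$. Finally,
\[\rho=\int_0^1\frac{dw}{kY_k}=(1+O(\eta))\int_0^1\frac{dw}{k+b(1-w)}=(1+O(\eta))\frac\lambda b.\qedhere\]
\end{proof}

This proves the estimate of $\rho_k$ in Theorem~\ref{thm:asy}. We define
\[
\Lambda=k\rho Y_k^*\asymp k,\qquad\gamma_k=\frac{\rho^k\,Y_0^*Y_1^*\cdots Y_{k-1}^*}{\Gamma(1/k)\,\Lambda^{1/k}}.
\]

\subsection{The singularity}

Write $u=(u_1,\dots,u_{k-1})$ and $\|u\|=\sum_{j=1}^{k-1}\binom k{j-1}|u_j|$. When $u$ moves by $\xi$, each $\log Y_d$ moves by at most $\|\xi\|$. In the variable $\sigma=w^{1/k}$, the system becomes
\begin{equation}\label{eq:sigma}
\frac{dz}{d\sigma}=-\frac{\sigma^{k-1}}{Y_k},\qquad
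\frac{du_j}{d\sigma}=-\frac{\sigma^{k-1}Y_j}{Y_k}\quad(j\le k-2),\qquad
\frac{du_{k-1}}{d\sigma}=-\frac{\sigma^{k-2}Y_{k-1}}{Y_k}.
\end{equation}
It has no singularity at $\sigma=0$, and this is what makes the analysis possible.

\begin{remark}
For $k=2$, the solution is $u_1=1-\sigma$ and $z=u_1e^{-u_1}$. Thus $\rho_2=1/e$ and $\gamma_2=1/\sqrt{2\pi}$, in agreement with $n^{n-2}$. For $k=3$, we get $e^{u_2}=(3-\sigma^2)/2$, and then
\[
y_0=e^{A(1)-A(\sigma)},\quad z=\int_\sigma^1\frac{8t^2e^{A(t)-A(1)}}{(3-t^2)^3}\,dt,\quad A(t)=\frac{2t}{3-t^2}-\frac2{\sqrt3}\operatorname{artanh}\frac t{\sqrt3}.
\]
Setting $\sigma=0$ gives $\rho_3\approx0.185$.
\end{remark}

\begin{lemma}\label{lem:cont}
Let $\tau_*=ck^{-6}$ and $R=\rho(1+\tau_*)$. The functions $u$ and $w$ extend analytically to the disc $|z|\le R$ slit along $[\rho,R]$. They are continuous up to each side of the slit, and $y_0=O(2^k)$ throughout. At the point $z=\rho(1+\tau)$ on the upper side of the slit,
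\[
\|u-u(\rho)\|=O(k\tau^{1-1/k}),\qquad w^{-1/k}=e^{i\pi/k}(\Lambda\tau)^{-1/k}\big(1+O(k\tau^{1-1/k})\big).
\]
\end{lemma}

\begin{proof}
\textbf{Near $\rho$.} If $\|u-u(\rho)\|\le1$ and $|\sigma|\le1$, then $\|du/d\sigma\|=O(k|\sigma|^{k-2})$ by Lemma~\ref{lem:real}. Hence our solution of~\eqref{eq:sigma} is analytic in a disc $D=\{|\sigma|^{k-1}\le c\}$, and $\|u-u(\rho)\|=O(|\sigma|^{k-1})$ there.

Put $\zeta=\Lambda(1-z/\rho)$. Then $d\zeta/d\sigma=k\sigma^{k-1}Y_k^*/Y_k$, so $\zeta=\sigma^kg(\sigma)$ with $g=1+O(|\sigma|^{k-1})$. The function
\[\zeta^{1/k}=\sigma g^{1/k}=\sigma\big(1+O(|\sigma|^{k-1}/k)\big)\]
has derivative $g^{1/k-1}Y_k^*/Y_k=1+O(|\sigma|^{k-1})$. This derivative has positive real part, so the function is injective on $D$. Its image contains a disc centred at $0$ whose radius has $k$-th power bounded below. Thus $\sigma$ is an analytic function of $\zeta^{1/k}$ for $|\zeta|\le c$.

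This gives the continuation to a slit disc $|z/\rho-1|\le c_1/k$, with $c_1>0$ absolute. It also gives the two estimates, since $\zeta^{1/k}=e^{-i\pi/k}(\Lambda\tau)^{1/k}$ on the upper side.

\textbf{On the rest of the circle.} Let $z_0=\rho e^{i\varphi}$ with $c_1/(2k)\le|\varphi|\le\pi$. Write $1-w(\rho z)=\sum_{m\ge1}q_mz^m$, so that $q_m\ge0$ and $\sum q_m=1$. Coefficientwise $Y_k\ge e^{bz}$, whence $q_m\ge(k/b)(b\rho)^m/m!$.

Since $b\rho=\lambda+O(1)$, we have $k/b\asymp e^{-b\rho}$. By Stirling's formula, $q_m$ and $q_{m+1}$ are then at least $ck^{-1/2}$ for $m=\lceil b\rho\rceil$. Using $|1-e^{i\varphi}|\le|1-e^{im\varphi}|+|1-e^{i(m+1)\varphi}|$, we get
\[\re w(z_0)=\sum_lq_l(1-\cos l\varphi)\ge ck^{-1/2}\varphi^2\ge ck^{-3}.\]
Also $|Y_d(z_0)|\le Y_d^*$. Consider the region $\|u-u(z_0)\|\le1$, $|w-w(z_0)|\le ck^{-3}$. There $w^{-1/k}=O(1)$, so the system for $(u,w)$ given by~\eqref{eq:yw} is analytic, with $\|u'\|+|w'|=O(2^k)$. The solution therefore extends to the disc about $z_0$ of radius $ck^{-3}2^{-k}\asymp\rho k^{-4}$.

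These local continuations agree inside $|z|<\rho$, and together they cover the required domain. In each of them $|y_0|\le eY_0^*$.
\end{proof}

For $k\ge3$, the singular part of $y_0$ is hidden behind several regular terms. We isolate it by taking imaginary parts along the slit.

\begin{lemma}\label{lem:jump}
Let $\alpha=k-1/k$. On the upper side of the slit,
\[\im y_0\big(\rho(1+\tau)\big)=\frac{\pi\gamma_k}{\rho\,\Gamma(\alpha)}\,\tau^{\alpha-1}\big(1+O(k^3\tau^{1-1/k})\big).\]
\end{lemma}

\begin{proof}
Put $\varepsilon=\tau^{1-1/k}$, so that $k^3\varepsilon$ is small. Let $I_j(\tau)=\im u_j$. Then $I_j(0)=0$ and $I_j'=\rho\im y_j$. Lemma~\ref{lem:cont} and the inequality $\sin(\pi/k)\ge2/k$ give
\[\im y_{k-1}=Y_{k-1}^*(\Lambda\tau)^{-1/k}\sin(\pi/k)\big(1+O(k^2\varepsilon)\big).\]
For $0\le j\le k-2$ we have $\im y_j=|Y_j|\sin(\im\log Y_j)$, and so
\begin{equation}\label{eq:im}
\im y_j=Y_j^*\Big(I_{j+1}+\sum_{i=1}^j\binom j{i-1}I_i\Big)\big(1+O(k\varepsilon)\big).
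\end{equation}
Treating the factors $1+O(\cdot)$ as given functions of $\tau$, we see that $I_1,\dots,I_{k-1}$ solve a linear differential system with nonnegative coefficients.

We compare it with the functions defined by $J_j(0)=0$ and
\[J_{k-1}'=\rho Y_{k-1}^*(\Lambda\tau)^{-1/k}\sin(\pi/k),\qquad J_j'=\rho Y_j^*J_{j+1}\quad(1\le j\le k-2).\]
These functions are increasing, and $\rho Y_j^*=O(1)$. Hence $J_j\le\theta J_{j+1}$ with $\theta=O(\tau)$.

Fix $\tau_0\le\tau_*$ and put $\delta=Ck^2\tau_0^{1-1/k}$, with $C$ a large constant. We have $\delta\le1/k$ if the constant in $\tau_*$ is small enough. On $[0,\tau_0]$,
\[\sum_{i=1}^j\binom j{i-1}(1+\delta)^{j+1-i}J_i\le\big((1+2\theta)^j-1\big)J_{j+1}=O(k\tau)J_{j+1}.\]
It follows that $\big((1+\delta)^{k-j}J_j\big)_j$ is a supersolution of the linear system on $[0,\tau_0]$, while $\big((1-\delta)^{k-j}J_j\big)_j$ is a subsolution. As the coefficients are nonnegative, $I_j$ lies between them. Thus $I_1=J_1(1+O(k^3\varepsilon))$, where
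\[J_1=\rho^{k-1}Y_1^*\cdots Y_{k-1}^*\,\Lambda^{-1/k}\sin(\pi/k)\,\frac{\Gamma(1-1/k)}{\Gamma(\alpha)}\,\tau^{\alpha-1}.\]
We conclude with~\eqref{eq:im} for $j=0$ and the reflection formula for $\Gamma$.
\end{proof}

\begin{proposition}\label{prop:small}
Uniformly for $2\le k\le n^{1/10}$,
\[a_{n,k}=\gamma_k\rho_k^{-n}\,\Gamma(n-k+1/k)\big(1+O(k^7n^{-1+1/k})\big),\]
and the error term tends to $0$.
\end{proposition}

\begin{proof}
We apply Cauchy's formula on the boundary of the slit disc, as is usual in singularity analysis~\cite{FS}:
\[\frac{a_{n,k}}{(n-1)!}=\frac{\rho^{1-n}}\pi\int_0^{\tau_*}\frac{\im y_0(\rho(1+\tau))}{(1+\tau)^n}\,d\tau+O(2^kR^{1-n}).\]
Insert Lemma~\ref{lem:jump}. The main term comes from
\[\int_0^\infty\tau^{\alpha-1}(1+\tau)^{-n}d\tau=\frac{\Gamma(\alpha)\Gamma(n-\alpha)}{(n-1)!}.\]
An extra factor $\tau^{1-1/k}$ multiplies this integral by $O(kn^{-1+1/k})$. This controls the error in Lemma~\ref{lem:jump}. It also controls the part $\tau>\tau_*$, on which $1=O(k^6\tau^{1-1/k})$.

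Since $\gamma_k\ge e^{-O(k^2)}$, the term $O(2^kR^{1-n})$ has relative size at most $\exp\big(O(k^2+k\log n)-cnk^{-6}\big)$, which is negligible. Finally, $k^7n^{-1+1/k}$ is $O(n^{-1/2})$ for $k\le10$, and at most $n^{-1/5}$ for $10<k\le n^{1/10}$.
\end{proof}

\section{Large treewidth: proof by comparison}\label{s:large}

From now on $\log^2n\le k\le n$, the integer $n$ is large, and $\kappa=\min(k,\lfloor n/2\rfloor)$. A quantity is \emph{tiny} if it is $O(n^{-C})$ for every $C$. For instance, $2^{-c\kappa}$ is tiny for each fixed $c>0$.

In the spirit of~\cite{BRW}, we compare all graphs with those made of a core and of vertices joined only to the core. The core with $r$ vertices is a clique if $r\le k$, and a $k$-tree otherwise. It has $N_r$ nonempty cliques of size at most $k$, of which $e_r$ have size $\min(r,k)$.

\subsection{Lower bound}

Let $h_\ell$ be the complete homogeneous symmetric polynomial of degree $\ell$. For $0<x_1<\dots<x_r$, expanding in powers of $x_r$ gives
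\begin{equation}\label{eq:h}
h_\ell(x_1,\dots,x_r)=x_r^\ell\prod_{i<r}\Big(1-\frac{x_i}{x_r}\Big)^{-1}\,\mathbb P(X\le\ell).
\end{equation}
Here $X$ is a sum of independent geometric variables with means $x_i/(x_r-x_i)$, for $i<r$. Note that $T_r=e_1\cdots e_{r-1}N_r^{n-r}\prod_{i<r}(1-N_i/N_r)^{-1}$.

\begin{lemma}\label{lem:typical}
Let $r_1=\min(\lceil2n/3\rceil,\,k+\lceil3n/k\rceil)$. The indices $r$ outside $[0.9\kappa,r_1]$ contribute a fraction $o(1)$ of $\sum_rT_r$.
\end{lemma}

\begin{proof}
For $i<r\le k$ we have $N_i/N_r\le2^{i-r}$. Hence $N_r^{n-r}\le T_r\le4N_r^{n-r}$ for $r\le k$, and in particular $T_\kappa\ge(1-o(1))2^{\kappa(n-\kappa)}$. The small indices are then negligible, because
\begin{equation}\label{eq:gap}
\kappa(n-\kappa)-r(n-r)=(\kappa-r)(n-\kappa-r)\ge\kappa n/200\qquad(r<0.9\kappa).
\end{equation}
For the large indices, use $(N_r-N_i)/(N_{r+1}-N_i)\le N_r/N_{r+1}$ to get
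\[\frac{T_{r+1}}{T_r}\le\frac{e_r}{N_{r+1}-N_r}\Big(\frac{N_{r+1}}{N_r}\Big)^{n-r}.\]
Let $r\ge r_1$. If $r-k+1\ge3n/k$, this bound is $O(n^2e^{k/3}2^{-k})$. Otherwise $r\ge2n/3$ and $k\ge2n/3-o(n)$, and the bound is at most $2^{-n/3+o(n)}$. It is tiny in both cases.
\end{proof}

\begin{proposition}\label{prop:lower}
We have $a_{n,k}\ge(1-o(1))\sum_rT_r$.
\end{proposition}

\begin{proof}
Start with vertex $1$ as the core. When the core has $i$ vertices, join the next vertex to one of its $N_i$ cliques. If this clique is one of the $e_i$ cliques of size $\min(i,k)$, add the new vertex to the core. Distinct choices give distinct graphs, so
\[a_{n,k}\ge\sum_{r=1}^ne_1\cdots e_{r-1}\,h_{n-r}(N_1-e_1,\dots,N_r-e_r).\]
Take $0.9\kappa\le r\le r_1$, and discard the variables with index $i<\kappa/2$. For the others, $e_i/N_i$ is tiny, so replacing $N_i-e_i$ by $N_i$ costs a factor $1+o(1)$.

Now apply~\eqref{eq:h}. The missing factors satisfy $\prod_{i<\kappa/2}(1-N_i/N_r)=1-o(1)$. With $m=\max(1,r-k+1)\le3n/k+2$, we have
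\[\mathbb EX\le\sum_{i<r}\frac{N_i}{N_r-N_i}\le2+m(1+\log m)=o(n).\]
As $n-r\ge n/3-1$, Markov's inequality gives $\mathbb P(X\le n-r)=1-o(1)$. The term of index $r$ is thus at least $(1-o(1))T_r$, and Lemma~\ref{lem:typical} concludes.
\end{proof}

\subsection{Upper bound}

We must show that the cliques created outside the core hardly matter. Let $\mu=2^{\kappa/40}$ and $E=\mu^4$. For $r\ge1$ and real $x\ge0$, define $U_0(r,x)=1$ and
\[U_\ell(r,x)=(N_r+x+E)\,U_{\ell-1}(r,x)+e_r\,U_{\ell-1}(r+1,x).\]

\begin{lemma}\label{lem:U}
Let $s=\min(r,k)$ and $0\le\xi\le2^{s-1}$. Then
\begin{align}
U_\ell(r,x+\xi)&\le(1+\xi/N_r)^\ell\,U_\ell(r,x),\label{eq:U1}\\
U_\ell(r,x+\xi)&\le\mu^3\,U_\ell(r,x)+\mu^{-2}\,U_\ell(r+1,x).\label{eq:U2}
\end{align}
\end{lemma}

\begin{proof}
Unfolding the recurrence writes $U_\ell(r,x)$ as a sum of products of numbers $e_i$ and of at most $\ell$ factors $F=N_i+x+E$, with $i\ge r$. This gives~\eqref{eq:U1}.

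Let $\Delta=N_{r+1}-N_r$. The sequences $e_i$ and $N_{i+1}-N_i$ are nondecreasing, so a term-by-term comparison gives $U_\ell(r,x+\Delta)\le U_\ell(r+1,x)$.

We also have $\xi\le0.51\Delta$ and $\Delta\le N_r+1\le F$. By concavity, $(1+t)^{3/5}\ge1+(2^{3/5}-1)t\ge1+0.51t$ on $[0,1]$. Therefore $F+\xi\le F^{2/5}(F+\Delta)^{3/5}$, and H\"older's inequality yields
\[U_\ell(r,x+\xi)\le U_\ell(r,x)^{2/5}\,U_\ell(r+1,x)^{3/5}.\]
We obtain~\eqref{eq:U2} by distinguishing whether or not $U_\ell(r+1,x)\le\mu^5U_\ell(r,x)$.
\end{proof}

In an arbitrary increasing \lek\ $G$, call a vertex a \emph{record} if its type is $\min(i,k)$, where $i$ is the number of records before it. The records have types $0,1,\dots,k-1,k,k,\dots$ in this order.

Suppose that $G$ has $r$ records, and let $s=\min(r,k)$. By induction, the cliques available for the next vertex have size at most $s$, and the non-records have type at most $s-1$. Let $x$ be the sum of $2^{d(v)}$ over the non-records, and let $q$ be the number of non-records of type $s-1$. Counting cliques by their largest vertex shows that $N_r+x$ cliques are available, and that $e_r+q$ of them have size $s$. Put
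\[\beta_r=\frac{n+1}{\max(1,r-k+1)}.\]

\begin{lemma}\label{lem:super}
There is a tiny $\varepsilon$ such that, whenever $G$ has $n-\ell$ vertices, the number of ways of adding $\ell$ vertices to $G$ is at most $(1+\varepsilon)^\ell\beta_r^{\,q}\,U_\ell(r,x)$.
\end{lemma}

\begin{proof}
Fix an absolute constant $\delta>0$ such that $\sum_{i\le\delta\kappa+1}\binom{2\kappa+1}i\le2^{\kappa/50}$ for large $\kappa$. Let
\[\varepsilon=\max\big(\mu^{-1},\ (1+2^{1-\delta\kappa})^n-1\big).\]
We use induction on $\ell$. The case $\ell=0$ holds since $\beta_r\ge1$. For $\ell\ge1$, sort the choices for the next vertex by its type $d$. We write $U$ for $U_{\ell-1}$ and omit the common factor $(1+\varepsilon)^{\ell-1}$.

\textbf{Case $d=s$.} The new vertex is a record, and there are $e_r+q$ choices. If $r<k$, the new value of $q$ is $0$, and $e_r+q=1+q\le\beta_r^q$. If $r\ge k$, then $q$ is unchanged. In that case $\beta_r/\beta_{r+1}\ge1+1/e_r$, because $e_r\ge r-k+1$, and so $(e_r+q)\beta_{r+1}^q\le e_r\beta_r^q$. Either way, the contribution is at most $\beta_r^q\,e_rU(r+1,x)$.

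\textbf{Case $d\le s-\delta\kappa$.} There are at most $N_r+x$ choices. The value of $q$ is unchanged, and $x$ increases by $2^d\le2^{1-\delta\kappa}N_r$. By~\eqref{eq:U1}, the contribution is at most $\beta_r^q(1+\varepsilon)(N_r+x)U(r,x)$.

\textbf{Case $s-\delta\kappa<d<s$.} All types in $G$ are at most $s\le2\kappa+1$, so $f_d(G)\le n\binom s{s-d+1}$. The total number of choices is thus at most $n2^{\kappa/50}\le\mu/(n+1)$. The value of $q$ increases by at most $1$, which costs a factor $\beta_r\le n+1$. By~\eqref{eq:U2}, the contribution is at most $\beta_r^q\big(EU(r,x)+\mu^{-1}U(r+1,x)\big)$.

The three contributions add up to at most $(1+\varepsilon)\beta_r^qU_\ell(r,x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asy}(b)]
Applied to the one-vertex graph, Lemma~\ref{lem:super} gives
\[a_{n,k}\le(1+o(1))\,U_{n-1}(1,0)=(1+o(1))\sum_{r=1}^ne_1\cdots e_{r-1}\,h_{n-r}(N_1+E,\dots,N_r+E).\]
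For $r\ge0.9\kappa$, formula~\eqref{eq:h} bounds the term of index $r$ by $(1+E/N_r)^{n-1}T_r$. This is $(1+o(1))T_r$, since $E=2^{\kappa/10}$.

For $r<0.9\kappa$, the $e_i$ equal $1$ and $h_{n-r}$ has at most $2^n$ monomials. By~\eqref{eq:gap} and the inequality $\kappa(n-\kappa)\ge\kappa n/2$, the term is at most
\[4^n\,2^{\max(r,\kappa/10)(n-r)}\le4^n\,2^{\kappa(n-\kappa)-\kappa n/200},\]
which is a tiny fraction of $T_\kappa$. Hence $a_{n,k}\le(1+o(1))\sum_rT_r$, matching Proposition~\ref{prop:lower}.
\end{proof}

\subsection{Joining the two ranges}

\begin{proof}[End of the proof of Theorem~\ref{thm:asy}]
Assume that $\log^2n\le k=o(n)$, and put $\nu=n-k+1/k$. For $m\ge1$, the definition of $T_r$ gives
\[T_{k+m-1}=\frac{M^{n-k+1}}{k\,\Gamma(1/k)}\,\phi_m\,g_m,\qquad g_m=m^{\nu-1}e^{-\lambda m},\]
where
\[\phi_m=\frac{m^{1-1/k}\,\Gamma(m-1+1/k)}{\Gamma(m)}\prod_{i<k}\Big(1-\frac{N_i}{mM}\Big)^{-1}.\]
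We have $\phi_1=O(k)$, and $\phi_m=1+O(1/m)$ for $m\ge2$. The ratio $g_{m+1}/g_m=(1+1/m)^{\nu-1}e^{-\lambda}$ is at least $e^k$ for $m\le n/(4k)$, and it is tiny for $m\ge3n/k$. Moreover $\sum_{r<k}T_r=O(T_k)$, since $T_r\asymp N_r^{n-r}$ for $r\le k$. As $n/k\to\infty$, we may therefore drop the terms with $r<k$, replace each $\phi_m$ by $1$, and sum over all $m\ge1$.

The Lipschitz summation formula reads
\[\sum_{m\ge1}m^{\nu-1}e^{-\lambda m}=\Gamma(\nu)\lambda^{-\nu}\,\Theta,\qquad\Theta=\sum_{j\in\mathbb Z}\Big(1+\frac{2\pi ij}\lambda\Big)^{-\nu}.\]
Now $\Gamma(1/k)\sim k$ and $\lambda^{1/k}\to1$, while $(M/\lambda)^{n-k}\sim\rho_k^{k-n}$ by Lemma~\ref{lem:real}. So part (b) becomes
\begin{equation}\label{eq:theta}
a_{n,k}\sim\frac{2^k\rho_k^k}{k^2}\,\rho_k^{-n}\,\Gamma(\nu)\,\Theta.
\end{equation}
By Bernoulli's inequality, the term of index $j\ne0$ in $\Theta$ has modulus at most $\lambda^2/(2\pi^2j^2\nu)$. Hence $\Theta=1+O(k^2/n)$.

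Comparing~\eqref{eq:theta} with Proposition~\ref{prop:small} at $n=k^{10}$ shows that $\gamma_k\sim2^k\rho_k^k/k^2$. Then~\eqref{eq:theta} proves (a) for $n^{1/10}<k=o(\sqrt n)$, and Proposition~\ref{prop:small} proves it for smaller $k$.
\end{proof}

\begin{remark}\label{rem:sharp}
Fix $C>0$ and let $k\to\infty$. Choose $n\sim Ck^2$ such that $\nu/\lambda$ is within $1/\lambda$ of an integer. By dominated convergence, $\Theta$ tends to $\sum_j\exp(-2\pi^2Cj^2/\log^22)>1$. So (a) fails along this sequence, and $o(\sqrt n)$ cannot be replaced by any constant multiple of $\sqrt n$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:ends}]
The estimate in (i) is part (a) combined with Stirling's formula. It has the form $C_1C_2^nn^{n+t}$ with $t=-k-\frac12+\frac1k$. Any product of the stated kind is asymptotic to some $C_3C_4^nn^{an+t'}$ with $2t'\in\mathbb Z$, whereas $2t\notin\mathbb Z$ when $k\ge3$.

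For (ii), take $k=n$. Uniformly for $r\ge0.9\kappa$, we have $T_r\sim2^{r(n-r)}\prod_{j\ge1}(1-2^{-j})^{-1}$, and the other indices are negligible. It remains to write $r(n-r)=n^2/4-(r-n/2)^2$.
\end{proof}

\section{Conclusion}

The results of~\cite{CDD} on increasing $(\le2)$-trees have counterparts for every $k$.
\begin{enumerate}
\item \textbf{The bijection.} Cayley trees still describe how the graph is assembled. What is special to $k=2$ is that the triangle is the only primitive piece.
\item \textbf{Small treewidth.} The square-root singularity of the tree function becomes a branch point of order $k$. The exponent $-k-1+1/k$ agrees with the exponent $-5/2$ of arbitrarily labelled chordal graphs~\cite{CDNR} only for $k=2$.
\item \textbf{Large treewidth.} The count is that of a core with independent vertices attached to it, and it is explicit all the way to unrestricted chordal graphs.
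\end{enumerate}

For general $k$, we have no closed formula for the number of primitive graphs, and the constants $\rho_k$ and $\gamma_k$ are given by the system~\eqref{eq:sigma} rather than in closed form. The joint law of the clique numbers, and a linear-time uniform sampler for $k\ge3$, are natural next questions.

\end{document}
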